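\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\A}{\mathscr{A}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Nil}{\mathscr{N}il}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Freeness and the nilpotent filtration]{Freeness over the Steenrod algebra, the nilpotent filtration and finite generation}
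\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any initial range where the layers of the nilpotent filtration of the mod $p$ cohomology of a space have polynomial degree at most $d$, their degree $d$ parts are shown to form a free module over the Steenrod algebra. A realization theorem shows that, in the stable range, there is no further restriction on the composition factors of these leading terms. In particular, at the prime two, the degrees of an initial sequence of polynomial layers never decrease.

The result is applied to prove a conjecture of Schwartz, and to show that a cohomology algebra with trivial Bockstein which is finitely generated over the Steenrod algebra is Noetherian.
\end{abstract}

\maketitle

\section{Introduction}

The mod $p$ cohomology $H^*X$ of a space is an unstable algebra over the Steenrod algebra $\A$, but few unstable algebras arise in this way. Kuhn \cite{K95} conjectured that, if $H^*X$ is finitely generated as an $\A$-module, then it is finite; this is a theorem of Schwartz and of Gaudens and Schwartz \cite{S98,GS}. The corresponding statement for algebras is false, since $H^*K(\Z/p,2)$ is generated by one class as an unstable algebra and is not Noetherian. The first application of this paper shows that all such examples depend upon the Bockstein $\beta$.

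\begin{THM}\label{THM:fg}
Let $X$ be a connected space such that $\beta$ vanishes on $H^*X$ in sufficiently high degrees. If $H^*X$ is finitely generated as an algebra over $\A$, then it is finitely generated as an algebra.
\end{THM}

Thus, for evenly graded unstable algebras which are finitely generated over $\A$, the realization problem reduces to the Noetherian case. The hypothesis on $\beta$ was used by Kuhn \cite{K95} and by Gaudens \cite{Ga}, whose theorems concern $H^*X$ as a module and give no restriction when $\tilde H^*X$ has non-nilpotent elements. For $H$-spaces, the structure theory of \cite{CCS} is available.

The method is a study of the nilpotent filtration. An unstable module $M$ has a natural decreasing filtration with subquotients $\nil_iM/\nil_{i+1}M\cong\Sigma^i\rho_iM$, where the \emph{layer} $\rho_iM$ is reduced. The degree of a layer is the least $d$ such that it lies in the stage $\U_d$ of the Krull filtration; if there is such a $d$, the layer is called polynomial.

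Powell \cite{Po} asked what can be said about $\tilde H^*X$ when its first $n$ layers vanish, and compared the next two layers at the prime two. For an $n$-connected space with cohomology of finite type, he showed that, if $\rho_n$ is finitely generated and non-zero, then $\rho_{n+1}$ has degree at least that of $\rho_n$; the case $n=1$ builds on \cite{CGPS}. The following extends this comparison to all layers and supplies the converse.

\begin{THM}\label{THM:monotone}
Let $p=2$.
\begin{enumerate}
\item If $X$ is a space and $\rho_iH^*X$ is polynomial for $i\leq m$, then
\[
\deg\rho_0H^*X\leq\deg\rho_1H^*X\leq\ldots\leq\deg\rho_{m+1}H^*X .
\]
\item For $n\geq2$, every non-decreasing sequence $d_n,\ldots,d_{2n-1}$ of positive integers is the sequence of degrees of $\rho_nH^*X,\ldots,\rho_{2n-1}H^*X$ for some space $X$ with $\tilde H^*X\in\Nil_n$.
\end{enumerate}
\end{THM}

Powell also showed that trivial cup squares are incompatible with a non-constant, finitely generated $\rho_1$ \cite[Theorem 2]{Po}. This is the case $n=1$ of the next result.

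\begin{THM}\label{THM:squares}
Let $p=2$ and let $X$ be a connected space such that the cup square vanishes on $\tilde H^*X$. For $d,n\geq1$, if $\rho_iH^*X\in\U_d$ for all $i<2n$, then $\rho_iH^*X\in\U_{d-1}$ for all $i\leq n$.
\end{THM}

The case $d=1$ proves a conjecture of Schwartz \cite[Conjecture 0.1]{S01}, under weaker hypotheses than those proposed (see Corollary \ref{cor:schwartz}).

These statements follow from one structure theorem and its converse. Let $\Tb$ be Lannes' reduced $T$-functor. For a reduced module $R$, write $c_d(R):=(\Tb^dR)^0$, a representation of the symmetric group $\symm_d$. When $R\in\U_d$, this is the leading term of $R$: it vanishes exactly when $R\in\U_{d-1}$.

\begin{THM}\label{THM:main}
Let $p$ be any prime, $X$ any space and $d\geq1$. Suppose that $\rho_iH^*X\in\U_d$ for $i\leq m$. Then
\[
(\Tb^dH^*X)^i\cong c_d(\rho_iH^*X)\qquad(i\leq m+1),
\]
and there is a morphism from a free $\A$-module to $\Tb^dH^*X$ which is bijective in degrees $\leq m$ and injective in degree $m+1$.
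\end{THM}

The comparison of two adjacent layers corresponds to the operation $\beta$. Theorem \ref{THM:main} says that every Steenrod operation gives such a comparison and that these are independent. Theorem \ref{thm:classification} shows that, in the stable range, this is the only restriction on the composition factors of the leading terms.

The proof of Theorem \ref{THM:main} is short and uses no loop space spectral sequence. The use of $\Tb$ to reduce to degree one is Kuhn's \cite{K95}, and finiteness hypotheses are avoided by Morel's methods, as in \cite{DG}. The new step is to evaluate the functor $V\mapsto\map(BV^*,X)$ on a simplicial vector space modelling $K(\F,k)$. This is modelled on Segal's assembly map \cite{Se}, and on the principle, familiar from the work of Bousfield and Dror Farjoun \cite{Bo,DF}, that an additive functor takes values in products of Eilenberg--MacLane spaces.

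\begin{rem}
Conjecture 1 of \cite{CGPS} asserts that, if $\tilde H^*X$ is nilpotent and its module of indecomposables lies in some $\U_d$, then $H^*X$ is locally finite. This conjecture is not settled here. Theorem \ref{thm:indec} proves it when $\beta$ vanishes in high degrees.
\end{rem}

\bigskip
\noindent{\bf Organization of the paper:}
Section \ref{sect:prelim} collects the algebra which is used, and Section \ref{sect:free} gives a criterion for freeness in a range. The criterion is verified for mapping spaces in Section \ref{sect:assembly}. Section \ref{sect:real} constructs spaces with prescribed layers. The main results are deduced in Section \ref{sect:main}, and Section \ref{sect:odd} treats the odd primary forms of Theorems \ref{THM:monotone} and \ref{THM:squares}.

\section{Algebraic preliminaries}\label{sect:prelim}

The category of unstable modules is denoted $\U$ and that of finite-dimensional $\F$-vector spaces $\V$. The facts recalled without proof can be found in \cite{La,S94,HLS,K95,K14}.

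\subsection{Functors and Lannes' $T$-functor}

For a functor $G$ from $\V$ to vector spaces, set $\Delta G(V):=\ker\{G(V\oplus\F)\to G(V)\}$. Then $G$ has degree $\leq d$ if $\Delta^{d+1}G=0$, and is \emph{finite} if it has finite degree and takes finite-dimensional values. A functor of degree $\leq1$ with $G(0)=0$ is additive, so that $G(V)\cong G(\F)\otimes V$.

Let $\pi_j$ be the projection of $\F^r$ which kills the $j$th coordinate. The idempotent
\[
e_r:=\prod_{j=1}^r\big([\mathrm{id}]-[\pi_j]\big)\in\F[\mathrm{End}(\F^r)]
\]
satisfies $e_rG(V\oplus\F^r)=\Delta^rG(V)$.

The functor $T_V:\U\to\U$ is left adjoint to $-\otimes H^*BV$. It is exact and commutes with colimits, suspension and tensor products; it preserves unstable algebras and also evenly graded modules. One has $T_{V\oplus W}\cong T_VT_W$ and $T_{\F}\cong\mathrm{Id}\oplus\Tb$. Hence $\Delta^r$, applied to $V\mapsto T_VM$, gives $V\mapsto T_V\Tb^rM$. Permutation of the coordinates of $\F^r$ gives an $\A$-linear action of $\symm_r$ on $\Tb^rM$. Write $lM$ for the functor $V\mapsto(T_VM)^0$.

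\subsection{The nilpotent and Krull filtrations}

The category $\Nil_i$ is the localizing subcategory of $\U$ generated by $i$-fold suspensions, and $\nil_iM$ is the largest submodule of $M$ in $\Nil_i$. The following properties are used.
\begin{enumerate}
\item The module $\nil_iM$ vanishes in degrees $<i$. The functors $T_V$ and $\Tb$ commute with $\nil_i$ and with $\rho_i$.
\item One has $M\in\U_d$ if and only if $\Tb^{d+1}M=0$, if and only if every layer of $M$ lies in $\U_d$. The objects of $\U_0$ are the locally finite modules. A finitely generated module lies in some $\U_d$.
\item A reduced module $R$ embeds in a product of modules $H^*BU$, $U\in\V$. It lies in $\U_d$ if and only if $lR$ has degree $\leq d$. If it lies in $\U_0$, it is concentrated in degree zero.
\end{enumerate}

\begin{lem}\label{lem:layers}
Let $M\in\U$ and $d\geq0$, and suppose that $\rho_iM\in\U_d$ for $i\leq m$. Then
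\begin{enumerate}
\item the functor $V\mapsto(T_VM)^i$ has degree $\leq d$, for $i\leq m$;
\item $(\Tb^dM)^i\cong c_d(\rho_iM)$ as representations of $\symm_d$, for $i\leq m+1$.
\end{enumerate}
\end{lem}

\begin{proof}
By exactness, $(T_V\Tb^rM)^i$ has a natural finite filtration with subquotients
\begin{equation}\label{eqn:filt}
(T_V\Tb^r\rho_jM)^{i-j},\qquad0\leq j\leq i .
\end{equation}
For $r=d+1$ and $i\leq m$ these vanish, which gives (1). For $j\leq m$, the module $\Tb^d\rho_jM$ is reduced and lies in $\U_0$, so it is concentrated in degree zero. Thus, for $r=d$, $V=0$ and $i\leq m+1$, only the term $j=i$ remains.
\end{proof}

For $p=2$, the following is a result of Gaudens \cite{Ga}.

\begin{lem}\label{lem:bockstein}
If $\beta$ vanishes on $M\in\U$ in sufficiently high degrees, then it vanishes on $\Tb^dM$ for all $d\geq1$.
\end{lem}

\begin{proof}
A bounded module is locally finite, so is killed by $\Tb$. Replacing $M$ by a submodule $M^{\geq c}$, one may therefore suppose that $\beta=0$ on $M$. Every operation of odd degree then acts trivially, so $M$ is the direct sum of its even and odd parts. The odd part is the suspension of an evenly graded unstable module: on degree $2k+1$, the obstruction to desuspension is $Sq^{2k+1}$ (respectively $\beta P^k$), which vanishes. The result follows, since $\Tb$ commutes with suspension and preserves evenly graded modules.
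\end{proof}

\subsection{The null component}

Let $K$ be a connected unstable algebra, with augmentation ideal $\overline K$ and indecomposables $QK=\overline K/\overline K{}^2$. The augmentation of $K$ induces one of $T_VK$, and the \emph{null component} is the connected unstable algebra
\[
(T_VK)_0:=T_VK\otimes_{(T_VK)^0}\F .
\]
It is a quotient of $T_VK$, natural in $V$, and equals $K$ for $V=0$. As observed by Dwyer and Wilkerson \cite{DW}, there is a natural isomorphism
\begin{equation}\label{eqn:Q}
Q\big((T_VK)_0\big)\cong T_VQK .
\end{equation}
Indeed, $T_VQK$ is the module of indecomposables of the augmented algebra $T_VK$, and the degree zero elements of its augmentation ideal are decomposable, since they satisfy $x^p=x$.

\section{Modules which are free in a range}\label{sect:free}

In this section, $\A$-modules are non-negatively graded but need not be unstable. The augmentation of $\A$ is $\varepsilon$, with kernel $\overline\A$. The quotient of $C$ by its elements of degree $>r$ is written $C^{\leq r}$.

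\begin{defn}
Let $C$ be an $\A$-module and set $L:=(C/\overline\A C)^{\leq m}$. The module $C$ is \emph{$m$-free} if, for some linear section $L\to C$, the induced morphism $\A\otimes L\to C$ is injective in degrees $\leq m+1$.
\end{defn}

This morphism is always surjective in degrees $\leq m$.

\begin{nota}
Write $a_i:=\dim\A^i$. For a finite-dimensional representation $L$ of $\symm_d$ over $\F$, write $[L]$ for its class in the Grothendieck group.
\end{nota}

\begin{lem}\label{lem:count}
Let $C$ be an $m$-free module.
\begin{enumerate}
\item If $x\neq0$ lies in the lowest non-zero degree $j$ of $C$, where $j\leq m$, then $\theta x\neq0$ for every non-zero $\theta\in\A$ of degree $\leq m+1-j$.
\item If $\symm_d$ acts $\A$-linearly on $C$ and $C^{\leq m}$ is finite-dimensional, then $[C^i]=\sum_{j\leq i}a_{i-j}[L^j]$ for $i\leq m$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement holds because $L^j=C^j$. For the second, let $C_{(j)}$ be the submodule generated by the elements of degree $\leq j$. It is stable under $\symm_d$, and the canonical equivariant map $\A\otimes L^j\to C_{(j)}/C_{(j-1)}$ is bijective in degrees $\leq m$.
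\end{proof}

The following criterion is a truncated form of an argument of Milnor and Moore \cite{MM}.

\begin{lem}\label{lem:MM}
Let $f:C'\to C$ be a morphism of $\A$-modules which is bijective in degrees $\leq m$ and injective in degree $m+1$. Suppose that there is an $\A$-linear map
\[
\psi:(C')^{\leq m+1}\to(\A\otimes C)^{\leq m+1},
\]
for the diagonal action on the target, such that $(\varepsilon\otimes1)\psi=f$ in these degrees. Then $C$ is $m$-free.
\end{lem}

\begin{proof}
Let $\pi:C\to L$ be the projection, where $L$ has the trivial action. Choose a linear map $\sigma:L\to C'$ with $\pi f\sigma=\mathrm{id}$ and let $\varphi:\A\otimes L\to C'$ be its $\A$-linear extension. The composite $(1\otimes\pi)\psi\varphi$ is an $\A$-linear endomorphism of $(\A\otimes L)^{\leq m+1}$. For $x\in L^j$, it sends $1\otimes x$ to $1\otimes x$ modulo $\A\otimes L^{<j}$. It thus induces the identity on the graded object of the finite filtration by the submodules $\A\otimes L^{\leq j}$, so it is bijective. Hence $\varphi$, and therefore $f\varphi$, is injective in degrees $\leq m+1$.
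\end{proof}

\section{Mapping spaces and the assembly map}\label{sect:assembly}

Spaces are simplicial sets in this section. A Kan complex is \emph{$p$-finite} if it has finitely many components, each with finitely many non-zero homotopy groups, all of them finite $p$-groups.

\begin{thm}[Lannes, Morel \cite{La,Mo93,Mo96}]\label{thm:morel}
For any space $X$, there is a cofiltered diagram $\{X_\alpha\}$ of $p$-finite spaces under $X$ such that $\mathrm{colim}\,H^*X_\alpha\cong H^*X$. For each $\alpha$, evaluation induces a natural isomorphism $T_VH^*X_\alpha\cong H^*\map(BV,X_\alpha)$.
\end{thm}

It follows that $T_VH^*X\cong\mathrm{colim}\,H^*\map(BV,X_\alpha)$. If $X$ is pointed and connected, passing to the component of the constant map gives
\[
(T_VH^*X)_0\cong\mathrm{colim}\,H^*\map(BV,X_\alpha)_0 .
\]

\begin{thm}\label{thm:key}
Let $N$ be the functor $V\mapsto T_VH^*X$ or, for $X$ connected, the functor $V\mapsto(T_VH^*X)_0$. Let $d\geq1$ and suppose that $N^t$ has degree $\leq d$ for all $t\leq m$. Then the $\A$-module $C:=\Delta^dN(0)$ is $m$-free.
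\end{thm}

\begin{proof}
\emph{Reduction to an additive functor.} Put $W=\F^{d-1}$ and let $Y_\alpha(V)$ be the space $\map(B(V^*\oplus W),X_\alpha)$ or its null component, according to the case. This is a covariant functor of $V$, with a commuting action of the monoid $\mathrm{End}(W)$, and $Y_\alpha(0)$ is a natural retract of $Y_\alpha(V)$. The pointed spaces
\[
Z_\alpha(V):=Y_\alpha(V)/Y_\alpha(0)
\]
satisfy $Z_\alpha(0)=*$.

For any diagram $P=\{P_\alpha\}$ of pointed spaces with an action of $\mathrm{End}(W)$, write
\[
h^*P:=e_{d-1}\,\mathrm{colim}\,\tilde H^*P_\alpha .
\]
This is an $\A$-module. Both the colimit and the application of the idempotent are exact. By Theorem \ref{thm:morel},
\[
h^tZ(V)\cong\ker\{\Delta^{d-1}N^t(V^*)\to\Delta^{d-1}N^t(0)\}.
\]
In particular, $h^*Z(\F)\cong C$. For $t\leq m$, the right hand side is a functor of $V^*$ of degree $\leq1$ which vanishes at $0$. Hence, naturally in $V$,
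\begin{equation}\label{eqn:additive}
h^tZ(V)\cong C^t\otimes V^*\qquad(t\leq m).
\end{equation}

\emph{The assembly map.} Take $k=m+2$ and $S^k=\Delta^k/\partial\Delta^k$, and let $E_\bullet$ be the reduced free simplicial $\F$-vector space on $S^k$. Each $E_s$ is finite-dimensional, $E_s=0$ for $s<k$, and $E_k=\F$. The normalized complex of $E_\bullet$ is $\F$ in degree $k$, so that the underlying simplicial set is a $K(\F,k)$.

An element $v\in E_s$ is a linear map $v:\F\to E_s$. Since $Z_\alpha(0)=*$, the formula $(v,z)\mapsto Z_\alpha(v)(z)$ defines a map $E_s\wedge Z_\alpha(\F)\to Z_\alpha(E_s)$, which is compatible with the simplicial operators. Writing $Z_\alpha(E)$ for the realization of $s\mapsto Z_\alpha(E_s)$, one obtains maps
\begin{equation}\label{eqn:assembly}
S^k\wedge Z_\alpha(\F)\to K(\F,k)\wedge Z_\alpha(\F)\to Z_\alpha(E),
\end{equation}
which are natural in $\alpha$ and $\mathrm{End}(W)$-equivariant. Their composite is the inclusion of the $k$th stage of the skeletal filtration in the variable $s$; the previous stages are points. Set $C':=\Sigma^{-k}h^*Z(E)$ and let $f:C'\to C$ be induced by this composite.

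\emph{The spectral sequence.} The skeletal filtrations give first quadrant spectral sequences. Passing to the colimit and applying $e_{d-1}$ gives
\[
E_1^{s,t}\Rightarrow h^{s+t}Z(E),
\]
where $E_1^{*,t}$ is the normalized complex of the cosimplicial vector space $h^tZ(E_\bullet)$. For every $t$, one has $E_1^{s,t}=0$ for $s<k$ and $E_1^{k,t}=C^t$, and $f$ is the edge homomorphism. By (\ref{eqn:additive}), $E_1^{s,t}=0$ for $s>k$ and $t\leq m$.

Thus, for $t\leq m+1$, the only possible non-zero term of total degree $k+t$ is $E_1^{k,t}$, so $f$ is injective in degree $t$. For $t\leq m$, every differential leaving this term has zero target, so $f$ is bijective in degree $t$.

\emph{Conclusion.} The space $K(\F,k)$ has finite type, so the K\"unneth theorem and (\ref{eqn:assembly}) factor $f$ as
\[
C'\to\Sigma^{-k}\tilde H^*K(\F,k)\otimes C\to C .
\]
In degrees $<k$, the module $\Sigma^{-k}\tilde H^*K(\F,k)$ agrees with $\A$, and restriction to $S^k$ corresponds to $\varepsilon$. Since $k=m+2$, Lemma \ref{lem:MM} applies.
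\end{proof}

\section{Spaces with prescribed layers}\label{sect:real}

Following Kuhn \cite{K95}, Powell \cite[Section 1]{Po} noted that a single layer can be prescribed by forming the cofibre of a map between wedges of suspended classifying spaces. This section extends that construction to any finite number of layers. Spaces are now compactly generated topological spaces.

A functor from $\V^{\mathrm{op}}$ to abelian groups is \emph{finitely generated} if it is a quotient of a finite sum of functors $\Z[\Hom(-,U)]$. By the theorem of Putman--Sam and Sam--Snowden \cite{PS,SS}, a subfunctor of a finitely generated functor is finitely generated.

\begin{thm}\label{thm:real}
Let $F$ be a functor from $\V^{\mathrm{op}}$ to simply-connected spaces such that each $H_i(F(-);\Z)$ is finitely generated. For every $m$, there is a simply-connected space $X$ of finite type such that
\[
l(\rho_iH^*X)\cong H^iF(-)\qquad(i\leq m).
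\]
\end{thm}

\subsection{Cell diagrams}

Model $BV$ functorially by a topological abelian group. Let $\B$ be the topological category with the same objects as $\V$ and with morphism spaces
\[
\B(V,U):=\Hom(V,U)\times BU,
\]
where $(g,b)$ is regarded as the affine map $x\mapsto Bg(x)+b$ from $BV$ to $BU$. A \emph{$\B$-space} is a continuous contravariant functor from $\B$ to spaces. Its homology is a functor on $\pi_0\B=\V$. A $\B$-space is \emph{finite} if it is built from the empty one by finitely many pushouts along inclusions
\[
\B(-,U)\times S^{j-1}\subset\B(-,U)\times D^j .
\]

As $\B(0,V)=BV$, a $\B$-space $P$ has a structure map $P(V)\times BV\to P(0)$. By adjunction, this gives a natural morphism
\[
\lambda:T_VH^*P(0)\to H^*P(V).
\]

\begin{lem}\label{lem:finite}
If $P$ is a finite $\B$-space, then $\lambda$ is an isomorphism and each $H_i(P(-);\Z)$ is finitely generated.
\end{lem}

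\begin{proof}
For $P=\B(-,U)$, the first statement is Lannes' calculation of $T_VH^*BU$ \cite{La}. The second holds because $H_i(P;\Z)=\Z[\Hom(-,U)]\otimes H_i(BU;\Z)$. The general case follows by induction on the cells, using the long exact sequences of pairs. For $\lambda$, one uses that $T_V$ is exact and commutes with suspension; for the homology, that subquotients of finitely generated functors are finitely generated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

Regard $F$ as a $\B$-space by means of the projection $\B\to\V$. The first step is to construct finite $\B$-spaces $P_j$ with simply-connected values, together with maps $P_j\to F$ such that $H_i(F,P_j;\Z)=0$ for $i\leq j$. For $j=1$, take the point $P_1=\B(-,0)$.

Given $P_{j-1}$, the functor $H_j(F,P_{j-1};\Z)$ is finitely generated, by the hypothesis on $F$ and Lemma \ref{lem:finite}. Choose a finite set of generators. By the relative Hurewicz theorem, a generator at the object $U$ is represented by compatible maps $S^{j-1}\to P_{j-1}(U)$ and $D^j\to F(U)$. By Yoneda's lemma, these data attach a cell $\B(-,U)\times D^j$ to $P_{j-1}$ and extend the map to $F$ over it.

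Let $P_j$ be the result of attaching all these cells. Its values are obtained by attaching ordinary cells of dimension $\geq j\geq2$, so they are simply-connected. The map $H_j(P_j,P_{j-1};\Z)\to H_j(F,P_{j-1};\Z)$ is surjective by construction, and the exact sequence of the triple completes the inductive step.

Put $P=P_{m+1}$, $X=P(0)$ and $K=H^*X$. By Lemma \ref{lem:finite},
\begin{equation}\label{eqn:TF}
(T_VK)^i\cong H^iP(V)\cong H^iF(V)\qquad(i\leq m).
\end{equation}

It remains to identify $(T_VK)^i$ with $l(\rho_iK)(V)$. The affine maps $x\mapsto(x,b)$ from $BV$ to $BV\times BU$, for $b\in BU$, give a map
\[
P(V\oplus U)\times BU\to P(V).
\]
Under $\lambda$, this induces the unit $\eta:T_VK\to T_UT_VK\otimes H^*BU$, because both morphisms are adjoint to the one induced by the structure map $P(V\oplus U)\times B(V\oplus U)\to P(0)$. The corresponding map for $F$ is independent of $b$. Hence, by (\ref{eqn:TF}), $\eta$ takes values in $T_UT_VK\otimes1$ in degrees $\leq m$.

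Since $T_U$ is exact, this property of the unit passes to subquotients of $T_VK$, in particular to $\Sigma^jR$, where $R=T_V\rho_jK$. Every morphism $R\to H^*BU$ is the unit followed by a map $g\otimes1$, for some $g:T_UR\to\F$. It therefore vanishes in degrees $1,\ldots,m-j$. As $R$ is reduced, such morphisms separate its elements, so $R$ itself vanishes in these degrees. For $i\leq m$, the filtration (\ref{eqn:filt}) of $(T_VK)^i$ thus has the single subquotient $(T_V\rho_iK)^0$, as required. \qed

\begin{cor}\label{cor:EM}
Let $n\geq2$ and let $G_n,\ldots,G_{2n-1}$ be finite functors. There is a simply-connected space $X$ of finite type such that $\tilde H^*X\in\Nil_n$ and
\[
l(\rho_iH^*X)\cong\bigoplus_{j=n}^{i}\A^{i-j}\otimes G_j\qquad(n\leq i<2n).
\]
\end{cor}

\begin{proof}
Take $F(V)=\prod_jK(G_j(V)^*,j)$, using functorial models for the Eilenberg--MacLane spaces. The group $H_i(K(A,j);\Z)$ is a polynomial functor of $A$, since its $r$th cross-effect is the reduced homology of an $(rj-1)$-connected smash product. Hence $H_i(F(-);\Z)$ is polynomial, with finitely generated values. A functor of degree $r$ is generated by its value on $\F^r$, so Theorem \ref{thm:real} applies. For $i<2n$, the group $\tilde H^iF(V)$ is given by the stated formula, and it vanishes for $i<n$.
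\end{proof}

\section{The main results}\label{sect:main}

\subsection{Leading terms}

\begin{proof}[Proof of Theorem \ref{THM:main}]
The isomorphisms are given by Lemma \ref{lem:layers}(2). By Lemma \ref{lem:layers}(1), Theorem \ref{thm:key} applies to $N(V)=T_VH^*X$, for which $\Delta^dN(0)=\Tb^dH^*X$.
\end{proof}

\begin{rem}
If $H^*X\in\U_d$ with $d\geq1$, then $\Tb^dH^*X$ is $m$-free for every $m$. It is also unstable, hence zero. This recovers, at all primes, the theorem that $H^*X\in\U_d$ implies $H^*X\in\U_0$ \cite{S01,DG,GS}.
\end{rem}

The possible leading terms can now be determined in the stable range.

\begin{thm}\label{thm:classification}
Let $2\leq n\leq m<2n$, let $d_n\leq\ldots\leq d_m$ be positive integers and let $\gamma_i$ be an element of the Grothendieck group of $\F[\symm_{d_i}]$, for $n\leq i\leq m$. The following are equivalent.
\begin{enumerate}
\item There is a space $X$ with $\tilde H^*X\in\Nil_n$ such that, for $n\leq i\leq m$, the functor $l(\rho_iH^*X)$ is finite and
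\[
d_i=\max_{j\leq i}\deg\rho_jH^*X,\qquad\gamma_i=[c_{d_i}(\rho_iH^*X)].
\]
\item There are finite-dimensional representations $L_j$ of $\symm_{d_j}$, non-zero whenever $j=n$ or $d_j>d_{j-1}$, such that
\[
\gamma_i=\sum_{j\leq i,\ d_j=d_i}a_{i-j}[L_j]\qquad(n\leq i\leq m).
\]
\end{enumerate}
The implication from (1) to (2) holds without the restriction $m<2n$.
\end{thm}

\begin{proof}
Assume (1). For each value $d$ of the sequence, apply Theorem \ref{THM:main} up to the last index $i$ with $d_i=d$. Since $c_d(\rho_jH^*X)=0$ when $d_j<d$, Lemma \ref{lem:count}(2) gives the formula. At the first index $j$ with $d_j=d$, the layer has degree exactly $d$, so that $L_j=c_d(\rho_jH^*X)\neq0$.

Conversely, $G_j(V):=V^{\otimes d_j}\otimes_{\symm_{d_j}}L_j$ is a finite functor of degree $\leq d_j$ with $\Delta^{d_j}G_j(0)\cong L_j$. Apply Corollary \ref{cor:EM}, taking $G_j=0$ for $j>m$.
\end{proof}

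\begin{proof}[Proof of Theorem \ref{THM:monotone}]
For $i\leq m$, let $d$ be the maximum of the degrees of $\rho_0H^*X,\ldots,\rho_iH^*X$; one may suppose that $d\geq1$. By Theorem \ref{THM:main}, the module $\Tb^dH^*X$ is $i$-free and its lowest non-zero degree $j$ is at most $i$. By Lemma \ref{lem:count}(1), $Sq^{i+1-j}$ is non-zero on that degree. Thus $c_d(\rho_{i+1}H^*X)\neq0$, so $\rho_{i+1}H^*X$ has degree at least $d$. This proves (1). For (2), take $G_j(V)=V^{\otimes d_j}$ in Corollary \ref{cor:EM}.
\end{proof}

\subsection{Trivial cup squares}

Here $p=2$.

\begin{proof}[Proof of Theorem \ref{THM:squares}]
By Theorem \ref{THM:main}, $C=\Tb^dH^*X$ is $(2n-1)$-free. If the conclusion fails, then the lowest non-zero degree $j$ of $C$ is at most $n$. For $0\neq x\in C^j$, Lemma \ref{lem:count}(1) gives $Sq^jx\neq0$, since $2j\leq2n$.

On the other hand, the top square vanishes on $\tilde H^*X$, so this module is the suspension of an unstable module. The same is then true of $C\cong\Tb^d\tilde H^*X$. Hence $Sq^jx=0$, a contradiction.
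\end{proof}

\begin{cor}[{\cite[Conjecture 0.1]{S01}}]\label{cor:schwartz}
For $n\geq1$, let $X$ be a $2n$-connected space such that $M=\tilde H^*X$ has trivial cup products. If $M\in\Nil_n$ and $M/\nil_{2n}M\in\U_1$, then $M\in\Nil_{n+1}$.
\end{cor}

\begin{proof}
By Theorem \ref{THM:squares}, $\rho_nM$ lies in $\U_0$, so is concentrated in degree zero. There it is a quotient of $M^n=0$.
\end{proof}

The proof uses only cup squares and the vanishing of $M^n$. The finiteness hypothesis of \cite{S01} is not needed.

\begin{exam}
The range in Theorem \ref{THM:squares} is optimal for $n\geq3$. Apply Corollary \ref{cor:EM} with $n-1$ in place of $n$, taking $G_{n-1}(V)=V^{\otimes d}$ and the other functors zero, and suspend the resulting space. The suspension has trivial cup products, its layers $\rho_i$ lie in $\U_d$ for $i<2n-1$, and $\rho_n$ has degree $d$. Applied with $n$ itself, Corollary \ref{cor:EM} shows that the hypothesis on cup squares cannot be dropped.
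\end{exam}

\subsection{Indecomposables}

The prime is again arbitrary, and $\tilde H^*X$ is not assumed to be nilpotent.

\begin{thm}\label{thm:indec}
Let $X$ be a connected space such that $\beta$ vanishes on $H^*X$ in sufficiently high degrees. Then either $QH^*X$ is locally finite, or the first layer of $QH^*X$ which is not in $\U_0$ has infinite degree.
\end{thm}

\begin{proof}
Write $K=H^*X$ and $N(V)=(T_VK)_0$. Suppose that $\rho_iQK\in\U_0$ for $i<n$ and that $\rho_nQK$ has finite degree $d\geq1$. By Lemma \ref{lem:layers}, the functor $V\mapsto(T_VQK)^i$ is constant for $i<n$ and has degree $\leq d$ for $i=n$; moreover $(\Tb^dQK)^n\neq0$.

By (\ref{eqn:Q}), the split inclusion of connected algebras $K=N(0)\subset N(V)$ is surjective on indecomposables in degrees $<n$. It is therefore bijective in these degrees, and the decomposables of degree $n$ form a constant subfunctor of $N^n$. Hence $N^i$ has degree $\leq d$ for $i\leq n$, and $C=\Delta^dN(0)$ satisfies
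\[
C^i=0\quad(i<n),\qquad C^n\cong(\Tb^dQK)^n\neq0 .
\]
By Theorem \ref{thm:key}, $C$ is $n$-free, so $\beta$ is injective on $C^n$. But $C$ is a quotient of $\Tb^dK$, on which $\beta$ vanishes by Lemma \ref{lem:bockstein}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:fg}]
The unstable module $QH^*X$ is finitely generated, so all its layers are polynomial. By Theorem \ref{thm:indec}, it is locally finite, hence finite. A connected graded algebra with finite-dimensional indecomposables is finitely generated.
\end{proof}

\begin{exam}
The second alternative of Theorem \ref{thm:indec} occurs for $X=BU$, where $QH^*X\cong\Sigma^2H^*\mathbb{C}P^\infty$. By contrast, Theorem \ref{THM:fg} shows that no evenly graded quotient of $H^*K(\Z,2n)$, as an unstable algebra, is realizable unless it is Noetherian.
\end{exam}

\section{The case $p$ odd}\label{sect:odd}

Only Theorems \ref{THM:monotone} and \ref{THM:squares} and their consequences are specific to the prime two.

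The proof of Theorem \ref{THM:monotone}(1) uses that $a_i\neq0$ for all $i$. For $p$ odd, $a_2=0$ and the statement is false. For $n\geq3$, Corollary \ref{cor:EM}, with $G_n$ the identity functor and the other functors zero, gives a space for which $\rho_n$ and $\rho_{n+1}$ have degree one and $\rho_{n+2}=0$. The correct statement is Theorem \ref{thm:classification}.

For the analogue of Theorem \ref{THM:squares}, set $b(2k):=2kp$ and $b(2k+1):=2kp+2$.

\begin{prop}
Let $p$ be odd and let $X$ be a connected space such that $\tilde H^*X$ is the suspension of an unstable module. For $d,n\geq1$, if $\rho_iH^*X\in\U_d$ for all $i<b(n)$, then $\rho_iH^*X\in\U_{d-1}$ for all $i\leq n$.
\end{prop}

\begin{proof}
The module $C=\Tb^dH^*X$ is a suspension and is $(b(n)-1)$-free. If the conclusion fails, its lowest non-zero degree is $j=2k+\epsilon\leq n$, with $\epsilon\in\{0,1\}$. The operation $\beta^\epsilon P^k$ vanishes on $C^j$, since $C$ is a suspension. Its target has degree $b(j)\leq b(n)$, which contradicts Lemma \ref{lem:count}(1).
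\end{proof}

\end{document}
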